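\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}

\title{\bf Extreme Temporal Averages over the Whole Lifetime of a Metastable System of Spiking Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a metastable system of spiking neurons on $\{-n,\dots,n\}$, for which the average activity in one fixed, long time window is known to converge to its equilibrium value. We determine the largest and the smallest average over all the windows preceding extinction, with exact constants. The result holds for every sub-critical leakage rate and every diverging window length that is negligible with respect to the lifetime. In particular, thermalization holds uniformly until extinction if and only if the window length is much larger than $n$. For a single window we prove a central limit theorem in the same range.
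\end{abstract}

\section{Introduction}

The system can be described in a few words. Neurons are placed on a line. A neuron whose membrane potential is positive spikes at rate $1$, which resets its potential to $0$ and raises the potentials of its two neighbors. Independently, each potential is reset to $0$ at rate $\gamma$ by a leak.

This continuous-time version of the Galves--L\"ocherbach model \cite{GL} was introduced in \cite{FGGL}, where the infinite system was shown to remain active when $\gamma$ is below a critical value $\gamma_c$. The system restricted to $\{-n,\dots,n\}$ dies at a finite time $\tau_n$. Andr\'e \cite{A19,A22} proved that for $\gamma<\gamma_c$ the ratio $\tau_n/\E(\tau_n)$ is asymptotically exponential. The main theorem of \cite{A22} is a result of \emph{thermalization}: if $1\ll R_n\ll\E(\tau_n)$, the mean number of spikes of a finite set of neurons in a window $[t,t+R_n]$, with $t$ fixed, converges in probability to its equilibrium value.

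That theorem concerns one window, while the lifetime contains a diverging number of them. The pathwise approach to metastability \cite{CGOV} asks for averages that remain stable during the whole lifetime. For the contact process such stability was obtained in \cite{CGOV,S85}, for suitably chosen window lengths. For the infinite contact process one also has a central limit theorem \cite{S86} and large deviation results \cite{LS,B} for temporal averages. These last results use positive correlations, which our system lacks because a spike silences the neuron that emits it.

Our main result (Theorem \ref{thm:main}) gives the exact asymptotics of the largest and the smallest average before extinction, under the hypotheses of \cite{A22}. It has the form of the laws of Erd\H{o}s--R\'enyi \cite{ER} and Cs\"org\H{o}--R\'ev\'esz \cite{CR} for random walks, and it identifies the window lengths for which thermalization is uniform. We are not aware of such a result for the contact process either.

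The difficulty is that on the time scale $\E(\tau_n)$ the boundary is felt at the origin. Half of the system dies out at a rate of order $\E(\tau_n)^{-1/2}$, so this happens very many times before extinction. We show that it can at most halve the exponential cost of a period of low activity, and that the resulting bias of the mean is $O(\E(\tau_n)^{-1/2})$. Both bounds are just sufficient.

The paper is organized as follows. Section \ref{sec:model} defines the model and states the results. Section \ref{sec:aux} recalls the auxiliary process and the facts that we take from earlier work. Section \ref{sec:prelim} contains crossing estimates. In Section \ref{sec:est} we use them to study the time of extinction and the deviations of the infinite system. The main theorem is proved in Section \ref{sec:proof}.

\section{Definition of the model and main result}\label{sec:model}

Intervals of sites are always intervals of integers. The neurons are indexed by $\Z$ (the \textbf{infinite system}) or by $I_n=[-n,n]$ (the \textbf{finite system}). Neuron $i$ has a \textbf{membrane potential} $X_i(t)\in\{0,1,\dots\}$. It spikes at rate $\mathbf 1_{X_i(t)>0}$; then $X_i$ is reset to $0$ and the potentials of its nearest neighbors increase by one. It leaks at rate $\gamma$; then $X_i$ is reset to $0$. All potentials are positive at time $0$.

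Throughout, $0<\gamma<\gamma_c$, where $\gamma_c$ is the critical value of \cite{FGGL}. Then, in the infinite system, $\P(X_0(t)>0)$ converges to some $\rho>0$ \cite[Section 3.3]{A22}. We let $\tau_n$ be the first time at which all the potentials of the finite system vanish, and $T_n=\E(\tau_n)$.

Fix a nonempty finite set $F\subset\Z$ and write $\nu=|F|\rho$. Let $N[s,t]$ and $N^n[s,t]$ be the numbers of spikes emitted by $F$ during $[s,t]$ in the infinite and in the finite system. The temporal averages are $\widehat N^n_R(t,F)=N^n[t,t+R]/R$. Given window lengths $R_n$, we study
$$M_n^+=\sup_{0\le t\le\tau_n-R_n}\widehat N^n_{R_n}(t,F),\qquad M_n^-=\inf_{0\le t\le\tau_n-R_n}\widehat N^n_{R_n}(t,F),$$
both being set to $0$ if $\tau_n<R_n$.

The answer involves two characteristics of the infinite system, constructed in Section \ref{sec:est}. The first is the variance $\sigma^2>0$ in the central limit theorem for $N[0,t]$. The second is a finite convex function $\Phi$ on $(0,\infty)$, vanishing only at $\nu$, such that
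\begin{equation}\label{eq:ldp}
\P(N[0,t]\le xt)=e^{-t\Phi(x)+o(t)}\ \ (0<x<\nu),\qquad \P(N[0,t]\ge xt)=e^{-t\Phi(x)+o(t)}\ \ (x>\nu).
\end{equation}
For $y>0$ let $x^-(y)<\nu<x^+(y)$ be the endpoints of the interval $\{x>0:\Phi(x)\le y\}$. Finally let $\chi=1$ if $F$ contains two adjacent sites, $\chi=3/2$ if the smallest distance between two sites of $F$ is $2$, and $\chi=2$ otherwise.

\begin{theorem}\label{thm:main}
Suppose $0<\gamma<\gamma_c$, $R_n\to\infty$ and $R_n/T_n\to0$, and let $y_n=R_n^{-1}\log(T_n/R_n)$. Then
\begin{equation}\label{eq:main}
\frac{M_n^+-\nu}{x^+(y_n)-\nu}\overset{\P}{\longrightarrow}1\qquad\text{and}\qquad\frac{M_n^--\nu}{x^-(y_n)-\nu}\overset{\P}{\longrightarrow}1.
\end{equation}
More explicitly, there is $\kappa>0$ such that $T_ne^{-2\kappa n}$ is bounded away from $0$ and $\infty$, and the following limits hold in probability.
\begin{enumerate}[(i)]
\item If $R_n/n\to\infty$, then $(M_n^\pm-\nu)/\sqrt{2y_n}\to\pm\sigma$.
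\item If $R_n/n\to r\in(0,\infty)$, then $M_n^\pm\to x^\pm(2\kappa/r)$.
\item If $R_n/n\to0$, then $M_n^+(\log y_n)/y_n\to1/\chi$, and $\P(M_n^-=0)\to1$.
\end{enumerate}
\end{theorem}

Passing to subsequences gives the optimal form of uniform thermalization.

\begin{corollary}
Under the same hypotheses, $\sup_{t\le\tau_n-R_n}|\widehat N^n_{R_n}(t,F)-|F|\rho|$ tends to $0$ in probability if and only if $R_n/n\to\infty$.
\end{corollary}

For a single window we obtain the following, which contains the main theorem of \cite{A22}.

\begin{theorem}\label{thm:clt}
Under the same hypotheses, for all deterministic times $t_n\ge0$ with $t_n/T_n\to0$, the variable $\sqrt{R_n}\,(\widehat N^n_{R_n}(t_n,F)-|F|\rho)$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{theorem}

Below, $c$ and $C$ are positive constants depending only on $\gamma$ and $F$, which may change from line to line. We abbreviate ``with probability tending to one'' by w.h.p. We fix $b\ge1$ with $F\subset H:=[-b,b]$.

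\section{The auxiliary process}\label{sec:aux}

\subsection{Graphical construction}

We use the construction of \cite{A19,A22}, which follows Harris \cite{H}. Each line $\{i\}\times\R$ carries independent Poisson processes of \textbf{spike marks} (rate $1$) and \textbf{leak marks} (rate $\gamma$). A \textbf{path} is a right-continuous trajectory in $\Z$ which stays put between marks, jumps to one of the two neighboring sites at each spike mark that it meets, and meets no leak mark.

The \textbf{auxiliary process} $\xi(t)=\{i:X_i(t)>0\}$ is the set of sites reached at time $t$ by paths starting at time $0$. These sites are called \textbf{active}. Its finite version $\xi_n(t)$ uses only paths staying in $I_n$. The spikes are the spike marks that fall on active sites. Other initial sets and starting times are treated in the same way.

\subsection{Important properties}

\begin{enumerate}[(i)]
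\item \textbf{Monotonicity.} Active sets and spike counts increase with the initial set and with the domain. In particular $N^n\le N$, and restarting from $\Z$ at a given time can only increase later counts.

\item \textbf{Crossing.} If two paths satisfy $\pi\le\pi'$ at one time and $\pi\ge\pi'$ at another, they meet in between, since distinct marks have distinct times. At a meeting point one may switch from one path to the other. It follows that $\xi_n(t)$ and $\xi(t)$ agree on the convex hull of $\xi_n(t)$.

\item \textbf{Filling.} Successive spikes at $x,x+1,\dots,y+1$ activate all of $[x,y]$. Prescribe $O(m)$ spike marks in a given order and forbid other marks nearby. This shows that one active site in an interval of $m\ge2$ sites activates the whole interval after unit time with probability at least $e^{-Cm\log m}$.

\item \textbf{The edge.} Let $r_t$ be the rightmost active site of the process started from $(-\infty,0]$. Then
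\begin{equation}\label{eq:input}
\P(r_t\le0)\le Ce^{-ct}.
\end{equation}
Indeed, by \cite[Propositions 4.6 and 5.1]{A22} there is $\alpha>0$ such that the corresponding edge $r_t^-$ of the dual process satisfies $\P(r_t^-<at)\le C_1e^{-C_2t}$ for each $a<\alpha$. Duality \cite[Proposition 3.1]{A22} and the reflection $i\mapsto1-i$ give $\P(r_t\ge1)=\P(r^-_t\ge1)$.
\end{enumerate}

The bound \eqref{eq:input} and the positivity of $\rho$ are the only earlier estimates on the model that we use.

\section{Preliminary results}\label{sec:prelim}

In this section we construct paths by concatenating crossings of strips, as is done for the contact process in \cite{DG,DS}. We need to keep track of one exact exponent.

\subsection{Crossings of strips}

By monotonicity, $\P(r_{s+t}\le x+y)\ge\P(r_s\le x)\P(r_t\le y)$. Fekete's lemma shows that
$$J(u)=\lim_{t\to\infty}-\frac1t\log\P(r_t\le ut)=\inf_{t>0}-\frac1t\log\P(r_t\le ut)$$
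is a finite convex function on $\R$. We have $\lambda:=J(0)>0$ by \eqref{eq:input}, and $J(2)=0$ because $r_t$ is dominated by a Poisson variable of mean $t$. Hence $J(u)\ge\lambda-\theta u$ for some $\theta>0$ and all $u$. With $v=\lambda/\theta$ and $\Delta=1/v$, this gives
\begin{equation}\label{eq:edge}
\P(r_t\le vt-y)\le e^{-\theta y}\qquad(t>0,\ y\in\R).
\end{equation}

A \textbf{strip} of slope $u$ and width $m$ is a set $\{(i,t):x<i-\lfloor ut\rfloor\le x+m\}$. We identify a strip of slope $0$ with its interval of sites. A strip is \textbf{cut} during $[s,t]$ if no path stays in it from time $s$ to time $t$.

\begin{lemma}\label{lem:cut}
A strip of slope $u\in\{0,v\}$ and width $m$ is cut during a given time interval of length $t$ with probability at most $C(1+t)^2e^{-\theta m}$.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$ and that the time interval is $[0,K\Delta]$ with $K$ an integer. We use the coordinate $z=i-\lfloor ut\rfloor$. When $u=v$, all paths then make an extra step to the left at each multiple of $\Delta$, which does not affect the crossing property. The \emph{cell} $(z,j)$ is column $z$ during $[j\Delta,(j+1)\Delta)$. It is \emph{dead} if it contains a leak mark and no spike mark.

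Let $\C$ be the set of points reached from time $0$ by paths in the strip. For $0\le k,k'<K$, let $E$ be the event that $\C$ does not reach time $K\Delta$ and that the last cells it visits in the leftmost and rightmost columns have indices $k$ and $k'$. It suffices to prove $\P(E)\le Ce^{-\theta m}$. Note that $E$ does not depend on the marks in the later cells of these two columns.

Define the \emph{entrance} of the strip as its part at times $\le0$, together with its leftmost column up to time $k\Delta$ and its rightmost column up to time $k'\Delta$. Define the \emph{exit} as its part at times $\ge K\Delta$, together with these two columns from times $(k+1)\Delta$ and $(k'+1)\Delta$ on. On $E$, no path in the strip leads from the entrance to the exit. This is clear for a path starting at a time $\le0$. A path starting later from one side would cross the path of $\C$ that leads to the last visited cell on that side, so its endpoint would be in $\C$.

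Now place $M$ copies of the strip side by side, separated by single \emph{buffer} columns, and require $E$ in each copy. Translate the copies in time so that, at each buffer $z$, the two adjacent last visited cells have a common index $j$. Require also that $(z,j)$, $(z,j+1)$ and $(z-1,j+1)$ are dead. Then a path which is in the buffer at some time of $[j\Delta,(j+1)\Delta]$ is \emph{trapped}: it dies in one of these three cells. An untrapped path which enters a copy through its entrance cannot reach the exit. If it leaves the copy, it therefore enters and leaves the buffer before time $j\Delta$, and the next copy that it enters is again entered through its entrance.

Finally, flank the array on each side by two columns, and treat the inner one as a buffer. Require their cells to be dead from time $\Delta$ before the adjacent copy starts until time $\Delta$ after it ends. No path crosses a flank during that period. All these requirements hold with probability at least $c'(c\,\P(E))^M$, where $c'>0$ does not depend on $M$.

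If $k\ge k'$, the rightmost copy is the earliest. At its starting time, start the process from the half-line that ends with this copy. By the above, at time $\Delta$ after the leftmost copy ends, all active sites are to the left of the array. So in some deterministic time $s$ the right edge has moved by at most $us-Mm$. If $k<k'$, the same argument shows that the left edge of the opposite half-line has moved by at least $us+Mm$. By \eqref{eq:edge} and symmetry, both events have probability at most $e^{-\theta Mm}$. Take $M$-th roots and let $M\to\infty$.
\end{proof}

A rectangle $[x,y]\times[s,t]$ is \textbf{traversed} if it contains a path from column $x$ to column $y$ and a path from $y$ to $x$. Consider a rectangle with $m$ columns and duration $2m\Delta$. A strip of slope $v$ and width $m$ passes from one side of it to the other, so by Lemma \ref{lem:cut} and symmetry it is traversed with probability at least $1-e^{-cm}$. (For bounded $m$ we only use that this probability is positive.) By independence,
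\begin{equation}\label{eq:trav}
\P(\text{a rectangle with $m$ columns and duration $L\ge2m\Delta$ is not traversed})\le e^{-cL}.
\end{equation}

We often use the following \textbf{linking} property. If $\pi$ and $\pi'$ stay in a traversed rectangle throughout its duration $[s,t]$, then a path staying between them leads from $(\pi(s),s)$ to $(\pi'(t),t)$. Indeed, if they do not meet, one of the two traversing paths meets first $\pi$ and then $\pi'$.

\subsection{Blocks}

Fix an integer $A\ge6\Delta$. The letter $w$ always denotes a power of $2$, and $h=h_w=Aw$. The \textbf{block} $(w,k)$ is \textbf{good} if $(w,2w]$ and $(2w,4w]$ are not cut during $[kh,(k+2)h]$, the rectangle $(w,4w]\times[kh,(k+1)h]$ is traversed, and the same holds for the mirror images of these sets. Otherwise it is \textbf{bad}.

If the blocks $(w,k)$, $k_1\le k\le k_2$, are good, linking provides a path during $[k_1h,(k_2+2)h]$ in each of the four intervals. We call these paths \textbf{walls}. The \textbf{inner} walls are those in $(w,2w]$ and $[-2w,-w)$.

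A block is bad with probability at most $Ce^{-cw}$, and blocks with the same parities of $k$ and of $\log_2w$ are independent. By H\"older's inequality there is $c_0>0$ such that, for every family $\mathcal B$ of blocks,
\begin{equation}\label{eq:mom}
\E\exp\Big(c_0\sum_{(w,k)\in\mathcal B}w\,\mathbf 1_{(w,k)\text{ bad}}\Big)\le\exp\Big(C\sum_{(w,k)\in\mathcal B}e^{-c_0w}\Big).
\end{equation}

We call a family of events \textbf{negligible} if their probabilities are $o(e^{-Kt})$ for every $K$ as $t\to\infty$.

\begin{lemma}\label{lem:scale}
There is $\epsilon_t\to0$ such that, outside a negligible event, for some $w\in[(\log t)^2,\sqrt t]$ at most $\epsilon_tt/(w\log w)$ of the blocks $(w,k)$, $0\le k\le t/h_w$, are bad.
\end{lemma}

\begin{proof}
The sum $s_t$ of $1/\log w$ over these scales tends to infinity. Take $\epsilon_t=s_t^{-1/2}$. If no scale works, the sum on the left of \eqref{eq:mom} exceeds $t\sqrt{s_t}$. This has probability at most $\exp(Ct-c_0t\sqrt{s_t})$.
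\end{proof}

At such a scale, the intervals $[kh,(k+1)h]\cap[0,t]$ of the good blocks form maximal \textbf{runs}, and each run has four walls. The runs have total length $t-o(t)$, and their number $p$ satisfies
\begin{equation}\label{eq:few}
p\,w\log w=o(t),\qquad p\log t=o(t).
\end{equation}
Thus a factor $t^Ce^{Cw\log w}$ for each run amounts to a factor $e^{o(t)}$ in all.

Next fix a large scale $w_0\ge b$. Let $U$ be the event that:
\begin{itemize}
\item every point of $(w_0,2w_0]\times\{h_{w_0}\}$ is reached from $(b,0)$ by a path in $[b,4w_0]$, and likewise for the mirror image;
\item the blocks $(w,1)$ and $(w,2)$ are good for all $w\ge w_0$.
\end{itemize}
The two conditions are independent, so $\P(U)>0$ if $w_0$ is large.

\begin{lemma}\label{lem:escape}
On $U$ there are infinite paths from $(b,0)$ in $[b,\infty)$ and from $(-b,0)$ in $(-\infty,-b]$. Moreover, for large $m$, with probability at least $c$ some path from $(1,0)$ stays in $[1,m]$ until time $m^3$.
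\end{lemma}

\begin{proof}
On $U$ there is a wall $W_w$ in $(w,2w]$ during $[h_w,4h_w]$ for every $w\ge w_0$, and $W_{w_0}$ is reached from $(b,0)$. Link $W_w$ to $W_{2w}$ in $(w,4w]\times[2h_w,3h_w]$, successively for all $w$. For the second claim, stop at the largest $w$ with $4w\le m$. W.h.p.\ all the blocks $(w,k)$, $1\le k\le m^3$, are good, and then $W_w$ can be chosen to last until time $m^3$. Translate by $1-b$.
\end{proof}

\section{Exponential estimates}\label{sec:est}

\subsection{The time of extinction}

Let $q(m,t)$ be the probability that an interval of $m$ sites is cut during $[0,t]$, so that $\P(\tau_n\le t)=q(2n+1,t)$. For the contact process, the exponential rate of such probabilities is studied in \cite{DS}. To reach all window lengths $R_n=o(T_n)$ we need them up to a constant factor.

\begin{proposition}\label{prop:T}
There is $\kappa\in(0,\infty)$ such that
\begin{equation}\label{eq:q}
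q(m,t)\le C(1+t)e^{-\kappa m}\qquad\text{and}\qquad ce^{2\kappa n}\le T_n\le Ce^{2\kappa n}.
\end{equation}
In particular $\P(\epsilon T_n<\tau_n<T_n/\epsilon)\ge1-C\epsilon-o(1)$ for every $\epsilon>0$.
\end{proposition}

\begin{proof}
Call $k\in\Z$ a \emph{left break} of $V=[x,y]$ if no path in $V$ leads from $\{x\}\times(-\infty,k]$ to $\{x\}\times[k+1,\infty)$. Right breaks are defined symmetrically. Let $a_m>0$ be the probability that $0$ is a left break when $|V|=m$. A left break of $V$ is also a left break of every subinterval with the same left end. We use two further facts.
\begin{enumerate}[(a)]
\item If $V$ is cut during $[s,t]$, it has a left break and a right break in $(s-1,t]$. Take the integer part of a time in the last unit interval during which column $x$ is reached from $V\times\{s\}$, and use crossing as in Lemma \ref{lem:cut}.
\item If $k$ is a break of $V$, and $V\times[k-L,k]$ and $V\times[k+1,k+L]$ are traversed, then $V$ is cut during $[k-L,k+L]$. Otherwise we could follow a traversing path, then the surviving path, then a traversing path back.
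\end{enumerate}

\emph{Step 1: the upper bound on $q$.} Suppose that $0$ is a left break of $V$. The set $\C$ of points reached in $V$ from $\{x\}\times(-\infty,0]$ almost surely meets column $y$ and is bounded above in time. Let $[k',k'+1)$ be the last unit interval in which it meets column $y$, and let $\pi$ be a path realizing this visit. A path in $V$ from $\{y\}\times(-\infty,k']$ to $\{x\}\times[1,\infty)$ or to $\{y\}\times[k'+1,\infty)$ would cross $\pi$, so there is none.

Require that $k'$ be a left break of $[y+2,y+1+m']$, and that column $y+1$ have a leak mark in $[k'+1,k'+2]$ and no spike mark in $[k',k'+2]$. By induction on its passages through column $y+1$, a path in $[x,y+1+m']$ coming from $\{x\}\times(-\infty,0]$ can leave that column only before time $k'$. Hence $0$ is a left break of this larger interval. Since $k'$ depends only on the marks in $V$, we get $a_{m+m'+1}\ge c\,a_ma_{m'}$.

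By Fekete's lemma, $a_m=e^{-\kappa m+o(m)}$ and $a_m\le Ce^{-\kappa m}$ for some finite $\kappa$. Fact (b) with $L=m^2$, together with \eqref{eq:trav} and Lemma \ref{lem:cut}, gives $\kappa\ge\theta>0$. Fact (a) gives the bound on $q$, and hence the lower bound on $T_n$.

\emph{Step 2: a recursive inequality.} Define
$$g(m)=m^{-2}e^{\kappa m}\,\P\big(\text{an interval of $m$ sites has a left break in }[0,m^2)\big),$$
so that $e^{-o(m)}\le g(m)\le C$. We claim that, for all large $m$ and all large powers of two $z$,
\begin{equation}\label{eq:rec}
g(2m)\le Cz^3g(m)^2+Ce^{-\kappa z/2}.
\end{equation}
Suppose that $(-m,m]$ has a left break in $[0,4m^2)$. By (b), we may assume that it is cut during $[-m^2,5m^2]$. The exceptional probability is at most $Cm^2e^{-cm^2}$, which is less than half of the one being estimated. By (a), every subinterval then has breaks of both kinds in $[-m^2-1,5m^2]$. The two halves are independent, which proves \eqref{eq:rec} if $z^3\ge m^2/2$. So assume $z^3<m^2/2$.

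For a power of two $x\le m/2$, let $\mathcal A_x$ be the set of times in $[-3m^2,5m^2]$ that are left breaks of $(y,m]$ or right breaks of $(-m,y]$ for some $|y|\le x$. Call $x$ \emph{wide} if $\mathcal A_x$ has diameter greater than $x^3$.

Suppose that $z$ is not wide. Consider the first left break of $(0,m]$ and the first right break of $(-m,0]$ in $[-3m^2,5m^2]$. They are within $z^3$ of each other and later than $-2m^2$. So each is \emph{fresh}, meaning that none of the $m^2-1$ preceding integers is a break of the same kind of the same interval. At most one point of $[0,m^2)$ is a fresh break, so a given integer is one with probability at most $g(m)e^{-\kappa m}$. This case therefore has probability at most $Cm^2z^3g(m)^2e^{-2\kappa m}$.

Otherwise let $x\ge z$ be the largest wide scale. Since $x\le2m^{2/3}$, the set $\mathcal A_{2x}$ is defined. It has diameter at most $8x^3$, so it lies in one of $O(m^2)$ fixed intervals $K$ of length $9x^3$. The intervals $(2x,m]$ and $(-m,-2x]$ have breaks in $K$, which has probability at most $Cx^6e^{-2\kappa(m-2x)}$. The middle interval $(-2x,2x]$ has a left break $k\in K$. As $x$ is wide, some subinterval of it with at least $x$ sites has a break $k'\in K$ with $|k-k'|>x^3/2$. Apply (b) with $L=x^2$ to both breaks. Either one of four rectangles is not traversed, or these two intervals are cut during disjoint periods. So the marks in the middle interval realize an event of probability at most $Cx^C(e^{-5\kappa x}+e^{-cx^2})$.

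The three intervals are independent, so this case has probability at most $Cm^2x^Ce^{-2\kappa m-\kappa x}$. Summing over $x\ge z$ proves \eqref{eq:rec}.

\emph{Step 3: conclusion.} Write $u(m)=-\log g(m)$. Choosing $z$ of order $u(m)$ in \eqref{eq:rec} gives $u(2m)\ge2u(m)(1-u(m)^{-1/2})$ whenever $m$ and $u(m)$ are large enough. If this applied to some $m$, iteration would give first $u(2^jm)\ge(3/2)^ju(m)$ and then $u(2^jm)\ge c2^j$. This contradicts $u(m)=o(m)$. Hence $\inf g>0$.

By (b), it follows that $q(m,3m^2)\ge cm^2e^{-\kappa m}$ for large $m$. Take $m=2n+1$ and restart from $I_n$ at each multiple of $3m^2$. This gives $T_n\le3m^2/q(m,3m^2)\le Ce^{2\kappa n}$. The last assertion follows from \eqref{eq:q} and Markov's inequality.
\end{proof}

\subsection{A renewal structure for the infinite system}

We adapt the break points of Kuczek \cite{K}. For an integer $k\ge0$, let $G_k$ be the event that the processes started at time $k$ from $H$ and from $\Z$ agree on $H$ forever. By crossing and Lemma \ref{lem:escape}, $U\subset G_0$. Call $k$ a \textbf{renewal time} if $H\subset\xi(k)$ and $G_k$ holds.

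\begin{lemma}\label{lem:tail}
The probability that $[1,t]$ contains no renewal time is at most $Ce^{-ct}$.
\end{lemma}

\begin{proof}
Call an integer $s\ge0$ \emph{favorable} if $\xi(s)$ meets $[-2w_0,2w_0]$. We claim that $s$ is favorable if all the blocks $(w,k)$ with $w\ge w_0$ and $s-5h_w\le kh_w\le s$ are good. In that case there is a wall in $(w,2w]$ during $[s-4h_w,s]$ for each $w\ge w_0$. We check by downward induction that it is active from time $(s-2h_w)^+$ on. This is clear if $s\le4h_w$. Otherwise the wall of scale $2w$ is active from time $s-4h_w$ on, and we link it to the wall of scale $w$ before time $s-2h_w$.

Each bad block thus spoils at most $6Aw$ integers. By \eqref{eq:mom}, if $w_0$ was chosen large enough, at least $t/2$ integers in $[0,t-1]$ are favorable with probability at least $1-Ce^{-ct}$.

At a favorable time $s$ make an \emph{attempt}. It succeeds if $H\subset\xi(s+1)$ and the translate of $U$ by time $s+1$ occurs, in which case $s+1$ is a renewal time. Given the past, success has probability at least $c$. A failure is detected at an integer stopping time $s+D$, and we put $D=\infty$ in case of success. Given the past, $\P(d<D<\infty)\le Ce^{-cd}$, since the blocks of scale $w$ in $U$ are known after time $4h_w$. After a failure, make a new attempt at the first favorable time $\ge s+D$.

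For small $\epsilon>0$, the conditional expectation of $e^{\epsilon D}\mathbf 1_{D<\infty}$ is uniformly less than $1$. So the total duration of the failed attempts has an exponential moment. If $[1,t]$ contains no renewal time, this duration is at least the number of favorable integers in $[0,t-1]$.
\end{proof}

Let $S_1<S_2<\cdots$ be the renewal times. Suppose that $k$ is a renewal time and $j<k$. By monotonicity, $G_j$ holds if and only if the two processes defining it agree on $H$ up to time $k$. So $\{S_i=k\}$ is the intersection of $G_k$ with an event that depends on the marks before $k$. Consequently the marks after $S_i$ are independent of the past and have law $\P(\,\cdot\mid G_0)$. They determine the later renewal times and the later spikes of $F$.

The \textbf{cycles} $[S_i,S_{i+1}]$, together with the spikes of $F$ that they contain, are therefore independent and identically distributed. By Lemma \ref{lem:tail}, their lengths and their numbers of spikes have exponential moments.

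Since $\E N[0,t]/t\to\nu$, the variables $Y_i=N[S_i,S_{i+1}]-\nu(S_{i+1}-S_i)$ are centered. With positive probability, $H\times[0,1]$ contains no mark and $G_1$ holds. This event implies $G_0$, so $\P(Y_1=-\nu)>0$. We set
$$\ell=\E(S_2-S_1),\qquad\sigma^2=\E(Y_1^2)/\ell>0.$$
Cram\'er's bound gives, for each $\epsilon>0$,
\begin{equation}\label{eq:conc}
\limsup_{t\to\infty}t^{-1}\log\P(|N[0,t]-\nu t|\ge\epsilon t)<0.
\end{equation}
The waiting time from a deterministic time to the next renewal has uniformly exponential tails. So the central limit theorem for renewal-reward processes gives
\begin{equation}\label{eq:clt}
R_n^{-1/2}\big(N[t_n,t_n+R_n]-\nu R_n\big)\Longrightarrow\mathcal N(0,\sigma^2)
\end{equation}
for any deterministic $t_n\ge0$ and $R_n\to\infty$.

\subsection{The rate function}

Restarting from $\Z$ shows that $\P(N[0,t]\le xt)$ is supermultiplicative, jointly in the time and the number of spikes. Hence there is a convex nonincreasing function $\Phi_-$ on $[0,\infty)$ such that
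\begin{equation}\label{eq:low}
\P(N[0,t]\le xt)\le e^{-t\Phi_-(x)}\quad\text{for all }t>0,
\end{equation}
with equality up to a factor $e^{o(t)}$. Forbidding spike marks in $F$ shows that $\Phi_-\le|F|$.

For the upper deviations, consider the process started from $\{0\}$. Let $Q(k,t)$ be the probability that, at some time $s\le t$, site $0$ is active and $F$ has already emitted at least $k$ spikes. The strong Markov property gives $Q(k+k',t+t')\ge Q(k,t)Q(k',t')$. So $\Phi_+(x)=\lim_t-t^{-1}\log Q(xt,t)$ is finite and convex on $[0,\infty)$.

\begin{proposition}\label{prop:rate}
The function $\Phi=\Phi_-+\Phi_+$ vanishes only at $\nu$ and satisfies \eqref{eq:ldp}. Moreover $\Phi_-(0)\le2\lambda$.
\end{proposition}

\begin{proof}
We first show that $\P(N[0,t]\ge xt)=e^{-t\Phi_+(x)+o(t)}$ for $x>0$. The lower bound is immediate. For the upper bound, apply Lemma \ref{lem:scale} and fix $\delta\in(0,x)$. The complement of the runs has length $o(t)$ and can be chosen in $e^{o(t)}$ ways. So, outside a negligible event, it contains at most $\delta t$ spike marks in $F$. The runs, of lengths $u_j$, then contain at least $k_j$ spikes respectively, for some integers with $\sum k_j=\lceil(x-\delta)t\rceil$.

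By crossing with the inner walls, all the spikes of $F$ in a run are also spikes of the process restarted from $[-2w,2w]$ at the beginning of the run. For fixed runs these restarted processes are independent. The $j$-th one has at least $k_j$ spikes with probability at most $e^{Cw\log w}Q(k_j,u_j+2)$. To see this, start from $\{0\}$, fill $[-2w,2w]$ in unit time, wait for the $k_j$-th spike, and then activate $0$ in unit time. By \eqref{eq:few} and supermultiplicativity, the total probability is at most $e^{o(t)}Q((x-\delta)t,t+o(t))$ plus a negligible term. Let $\delta\to0$.

By \eqref{eq:conc} and continuity, $\Phi_-$ is positive exactly on $[0,\nu)$ and $\Phi_+$ exactly on $(\nu,\infty)$. This proves the first assertion.

For the second, fix $t$. Choose $K$ such that the event $\{r_t\le0,\ \sup_{s\le t}r_s<K\}$ has probability at least $\frac12\P(r_t\le0)$. This event depends only on the marks to the left of $K$. Translate it to the left of $H$, and use its mirror image to the right of $H$. In the first unit of time, with positive probability, the sites between the two half-lines become inactive without any spike in $F$. Then repeat both events $j$ times. This gives $\P(N[0,1+jt]=0)\ge c'(\frac12\P(r_t\le0))^{2j}$, with $c'>0$ independent of $j$. Let $j\to\infty$ and then $t\to\infty$.
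\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We need two comparisons between the finite and the infinite system. Section \ref{sec:missing} treats long windows, and Section \ref{sec:lower} treats windows of length comparable to $n$. From now on we write $R=R_n$ and $T=T_n$.

\subsection{The spikes missing from the finite system}\label{sec:missing}

Let $D_n(t)=N[t,t+R]-N^n[t,t+R]\ge0$.

\begin{proposition}\label{prop:missing}
Suppose $R\to\infty$ and $R/T\to0$. If $t_n/T\to0$, then $D_n(t_n)/\sqrt R\to0$ in probability. If $R/n\to\infty$, then
$$\frac{\sup_{t\le\tau_n-R}D_n(t)}{\sqrt{R\log(T/R)}}\overset{\P}{\longrightarrow}0.$$
\end{proposition}

\begin{proof}
Divide time into slots $[jL,(j+1)L]$ with $L=Kn$. Choose constants $K$ and $K'$ so large that, with probability at least $1-e^{-3\kappa n}$, a given slot has the following two properties: its product with $I_n$ is traversed, and it contains at most $K'n$ spike marks in $F$. W.h.p.\ $\tau_n\le nT$ and all the slots before time $nT$ have these properties. We work on this event.

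Let $\zeta_j$ be the finite process restarted from $I_n$ at time $(j-1)^+L$. By linking, $\xi_n=\zeta_j$ in slot $j$ before time $\tau_n$. Count the spike marks of $F$ in slot $j$ that arrive when $\zeta_j$ is nonempty and its convex hull does not contain $H$. Let $Z_j$ be this number, truncated at $K'n$. By the crossing property, at most $Z_j$ spikes are missing in slot $j$ before extinction. The $Z_j$ with indices of the same parity are independent.

We claim that
\begin{equation}\label{eq:Z}
\E Z_j\le Cne^{-\kappa n}.
\end{equation}
Fix $y<b$. The maximum of $\zeta_j$ can equal $y$ within time $2L$ of its start only if $(y,n]$ is cut during that period. By \eqref{eq:q}, this has probability at most $Cne^{-\kappa(n-y)}$. Now consider a stopping time at which the maximum equals $y$. With conditional probability at least $c$, site $y$ spikes within unit time and a path from $y+1$ then stays in $(y,n]$ for time $2L$ (Lemma \ref{lem:escape}). In that case the maximum does not return to $y$ during the period. So, once $y$ has been hit, the expected time spent there is at most $C$. Summing over $y$, and arguing likewise for the minimum, proves \eqref{eq:Z}.

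A window meets at most $R/L+2$ slots. The sum of the corresponding $Z_j$ has mean at most $C(R+n)e^{-\kappa n}$. This is $o(\sqrt R)$, because $R=o(e^{2\kappa n})$ by Proposition \ref{prop:T}. Since $\tau_n>t_n+R$ w.h.p., the first assertion follows.

For the second, let $Z$ be the sum over the slots of one parity in a window. By \eqref{eq:Z}, for $\vartheta,B>0$,
$$\P(Z\ge BK'n)\le\exp\big(-\vartheta B+C(R/n+1)e^{\vartheta-\kappa n}\big).$$
If $R\le e^{\kappa n/2}$, take $\vartheta=\kappa n/2$ and $B=6$. A union bound gives $\sup D_n\le Cn$ w.h.p., and $n=o(\sqrt{R\log(T/R)})$ since $\log(T/R)\ge cn$. If $R>e^{\kappa n/2}$, take $\vartheta=1$ and $B=C'(Re^{-\kappa n}/n+n)$ with $C'$ large. Then $\sup D_n\le C(Re^{-\kappa n}+n^2)=o(\sqrt R)$ w.h.p.
\end{proof}

\subsection{Lower deviations of the finite system}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $0<x<\nu$ and $R/n\to r\in(0,\infty)$. For large $n$, uniformly in $s\ge0$,
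$$\P\big(N^n[s,s+R]\le xR,\ \tau_n>s+R\big)\le e^{o(n)}\Big(e^{-R\Phi(x)}+e^{-\kappa n-R\Phi(x)/2}\Big)+n^{-2}e^{-2\kappa n}.$$
\end{proposition}

\begin{proof}
In this proof ``active'' refers to $\xi_n$. We work on the event in the statement and discard negligible events. We may thus assume that $I_n\times[s-n^2,s]$ is traversed. Then every path in $I_n$ during $[s-n^2,s]$ is active at time $s$. This follows by linking if $s\ge n^2$, and otherwise because the path passes through time $0$. We may also assume the conclusion of Lemma \ref{lem:scale} for $[s,s+R]$, with the origin of time for the blocks placed at $s$.

\emph{Step 1: the skeleton.} A wall that becomes active stays so until the end of its run. By linking, the other wall on the same side of the origin is active at most $2h$ later. After removing a total length $O(w)$ from each run, we are left with at most three intervals per run, with endpoints in $s+h\Z$. In each of them, each side is either \emph{on} (both walls active throughout) or \emph{off} (both walls inactive throughout). An interval is \emph{full} if both sides are on, and \emph{deficient} otherwise.

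The \emph{skeleton} consists of $w$, these intervals, the states of their sides, and the numbers $k_j$ of spikes of $F$ in the full intervals. Let $u_j$ be the lengths of the intervals, so that $\sum u_j=R-o(R)$ and $\sum k_j\le xR$. By \eqref{eq:few} there are $e^{o(n)}$ skeletons, and we fix one. Define
$$P_1=\prod_{j\text{ full}}\P(N[0,u_j+1]\le k_j),\qquad P_2=\prod_{j\text{ deficient}}e^{-\lambda u_j}.$$
By \eqref{eq:low}, the inequality $\Phi_-(0)\le2\lambda$ and Jensen's inequality,
\begin{equation}\label{eq:P}
P_1P_2^2\le e^{-R\Phi(x)+o(n)},\qquad P_1P_2\le(P_1P_2^2)^{1/2}\le e^{-R\Phi(x)/2+o(n)}.
\end{equation}

\emph{Step 2: full intervals.} Let $[t_1,t_2]$ be full and put $B=\xi_n(t_1)\cap[-2w,2w]$. Then $B$ contains the starting points of two paths staying in $(w,2w]$ and $[-2w,-w)$ during $[t_1,t_2]$. Moreover, the process started from $B$ and restricted to $[-2w,2w]$ has at most $k_j$ spikes in $F$. For fixed $B$, this event depends only on the marks in $[-2w,2w]\times[t_1,t_2]$. When it occurs, crossing shows that sites outside $[-2w,2w]$ cannot produce further spikes in $F$.

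With probability at least $e^{-Cw}$, the infinite system satisfies $\xi(1)\cap[-2w,2w]=B$ and $N[0,1]=0$: forbid spike marks in $[-2w-1,2w+1]$ and place leaks exactly at the sites of $[-2w,2w]\setminus B$. Summing over $B$, we see that a full interval implies an event, depending only on the marks above, of probability at most $e^{Cw}\P(N[0,u_j+1]\le k_j)$.

\emph{Step 3: deficient intervals.} To a deficient interval $[t_1,t_2]$ attach the slanted bands
$$\Sigma^\pm=\{(i,t):t_1+5w\Delta\le t\mp i\Delta\le t_2-5w\Delta\}.$$
In the columns $|i|\le4w$ they lie within the time interval $[t_1,t_2]$. For $y,y'\in I_n$, say that a band is \emph{blocked from $y$ to $y'$} if it contains no path from column $y$ to column $y'$ staying between these columns. We use $\Sigma^+$ for $y<y'$ and $\Sigma^-$ for $y>y'$. The band $\Sigma^+$ contains a strip of slope $v$ and width at least $vu_j-Cw$. Since $\theta v=\lambda$, Lemma \ref{lem:cut} and symmetry show that each such event has probability at most $Cn^2e^{Cw-\lambda u_j}$.

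The following statements hold, as do their mirror images.
\begin{enumerate}[(a)]
\item If the right side is off and $\xi_n(t_2)$ has a point $\le w$, then $\Sigma^+$ is blocked from $-n$ to $2w$.
\item If the right side is off and $\xi_n(t_2)$ has a point $>4w$, then $\Sigma^-$ is blocked from $n$ to $2w+1$.
\item If the right side is on and the left side is off, then $\Sigma^-$ is blocked from $2w$ to $-2w$.
\end{enumerate}
For (a), take a path $\pi$ in $I_n$ from time $0$ to that point. During $[t_1,t_2]$ it stays to the left of the inactive inner right wall. A path in $\Sigma^+$ from $-n$ to $2w$ meets this wall during $[t_1,t_2]$. Before that it has crossed $\pi$ or passed through time $0$, so it would activate the wall. The proof of (b) is the same, with the outer wall. In (c), a path from $2w$ to $-2w$ would meet first an active wall and then an inactive one.

\emph{Step 4: the boundary.} Let $E^+$ be the event that $(4w,n]$ is cut during $[s-n^2,s+R]$, and let $E^-$ be its mirror image. By \eqref{eq:q}, $\P(E^\pm)\le e^{-\kappa n+o(n)}$. If $E^+$ fails, there is an active point in $(4w,n]$ throughout $[s,s+R]$, and similarly for $E^-$. So at least one of the following three cases occurs, up to reflection.

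\emph{Case 1: neither $E^+$ nor $E^-$ occurs.} By (a), (b) and their mirror images, each deficient interval gives two blocked bands, which use disjoint sets of columns. The events attached to different intervals also depend on disjoint regions. Indeed, in the columns $|i|\le4w$ they use disjoint periods of time, and on each side of these columns they use disjoint parallel bands. By \eqref{eq:few}, the probability is at most $e^{o(n)}P_1P_2^2$.

\emph{Case 2: $E^+$ occurs, and there is an active point $\le w$ throughout $[s,s+R]$.} By (a) and (c), each deficient interval gives one blocked band in the columns $\le2w$. These events, those of Step 2, and $E^+$ depend on disjoint regions. The probability is at most $e^{-\kappa n+o(n)}P_1P_2$.

\emph{Case 3: $\xi_n(t')\subset(w,n]$ and $\xi_n(t'')\subset[-n,-w)$ for some $t',t''\in[s,s+R]$.} We bound this event without reference to the skeleton. Say $t'<t''$. Then $[-n,w]$ is cut during $[s-n^2,t']$, and $(w,n]$ is cut during $[s-n^2,s+R]$. Also $[-w,w]$ is cut during $[t',t'']$, since a path staying in it would be crossed by an active path. Apply the strong Markov property at the first time at which $[-n,w]$ has been cut. The probability is at most
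$$q(n+w+1,2n^2)\,q(2w+1,2n^2)\,q(n-w,2n^2)\le Cn^6e^{-2\kappa n-2\kappa w}.$$
As $w\ge(\log R)^2$, the sum over $w$ is $o(n^{-2}e^{-2\kappa n})$.

Summing Cases 1 and 2 over the skeletons and using \eqref{eq:P} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

Theorem \ref{thm:clt} follows from \eqref{eq:clt} and the first part of Proposition \ref{prop:missing}. We turn to Theorem \ref{thm:main}, whose assertion about $T_n$ is Proposition \ref{prop:T}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Proof of (i).} Let $d_n=\sqrt{2R\log(T/R)}$, and note that $n=o(d_n)$. By Propositions \ref{prop:T} and \ref{prop:missing}, it suffices to show that for each fixed $a>0$
\begin{equation}\label{eq:inf}
d_n^{-1}\sup_{t\le aT}\pm\big(N[t,t+R]-\nu R\big)\overset{\P}{\longrightarrow}\sigma.
\end{equation}
We use two classical results. Since the $Y_i$ have exponential moments, the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} provides a Brownian motion $B$ of variance $\ell\sigma^2$ with $Y_1+\dots+Y_k=B(k)+O(\log k)$ almost surely. By L\'evy's modulus of continuity (see \cite{CR}), for a standard Brownian motion $W$, the quantities
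$$\sup_{s\le1,\ u\le\delta}|W(s+u)-W(s)|\qquad\text{and}\qquad\sup_{s\le1}\pm\big(W(s+\delta)-W(s)\big)$$
are almost surely equivalent to $\sqrt{2\delta\log(1/\delta)}$ as $\delta\to0$.

Let $K(t)$ be the number of cycles completed by time $t$. W.h.p.\ every cycle starting before $aT+R$ has length and number of spikes $O(n)$, and so does $[0,S_1]$. Since $R\gg\log T$, Cram\'er's bound gives $K(t+R)-K(t)=R/\ell+o(R)$ uniformly in $t\le aT$, in probability. Using the modulus of continuity on the scale $\epsilon R$, with $\epsilon$ arbitrarily small, we get
$$N[t,t+R]-\nu R=B(K(t)+R/\ell)-B(K(t))+o(d_n)$$
uniformly, in probability. As $t$ ranges over $[0,aT]$, $K(t)$ takes all integer values up to $(a/\ell+o(1))T$. Brownian scaling now gives \eqref{eq:inf}.

\emph{Three bounds for $R=O(n)$.} W.h.p.\ $2T/n<\tau_n<nT$. Let $Q_n$ be defined like $Q$, for the process restricted to $I_n$. For any fixed $\epsilon>0$ and any $k=k_n$, we have the following.
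\begin{enumerate}[(a)]
\item If $\P(N[0,R+1]\ge k)\le e^{-(2\kappa+\epsilon)n}$, then $RM_n^+<k$ w.h.p.
\item If $\P(N[0,R]\le k)\ge e^{-(2\kappa-\epsilon)n}$, then $RM_n^-\le k$ w.h.p.
\item If $Q_n(k,R)\ge e^{-(2\kappa-\epsilon)n}$, then $RM_n^+\ge k$ w.h.p.
\end{enumerate}
For (a), use monotonicity and a union bound over integer starting times. For (b), the counts in the disjoint windows $[jR,(j+1)R]\subset[0,T/n]$ are dominated by independent copies of $N[0,R]$.

For (c), start from any nonempty configuration. By Lemma \ref{lem:escape} and \eqref{eq:trav}, with probability at least $c$ an active path lasts for time $n^2$ and $I_n$ is traversed during that time. Then site $0$ becomes active, either through this path or through a traversing path that meets it. So each period of length $2n^2$ that begins before extinction contains a window with at least $k$ spikes, with conditional probability at least $c\,Q_n(k,R)$. There are $e^{2\kappa n-o(n)}$ such periods before time $T/n$.

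\emph{Proof of (ii).} Let $y=2\kappa/r$. By convexity, $\Phi$ is strictly monotone on each side of $\nu$. If $x>x^+(y)$, then \eqref{eq:ldp} and (a) give $M_n^+<x$ w.h.p. If $x^-(y)<x<\nu$, then \eqref{eq:ldp} and (b) give $M_n^-\le x$ w.h.p.

If $\nu<x<x^+(y)$, choose $x'\in(x,x^+(y))$, and then $t$ with $Q(x't,t)>e^{-ty}$. The same inequality holds for $Q_m$ with some fixed $m$, by monotone convergence. Since $Q_m$ is supermultiplicative, (c) applies with $k=xR$, and $M_n^+\ge x$ w.h.p.

Finally let $0<x<x^-(y)$, so that $r\Phi(x)>2\kappa$. If $M_n^-<x$, some interval $[s,s+R-2]$ with $s$ an integer ends before $\tau_n$ and contains at most $xR$ spikes. We apply Proposition \ref{prop:lower} to these intervals, with $x$ slightly increased. Both $r\Phi(x)$ and $\kappa+r\Phi(x)/2$ exceed $2\kappa$, so the sum of the bounds over $s\le nT$ tends to $0$. Hence $M_n^-\ge x$ w.h.p.

\emph{Proof of (iii).} Here $y_n\to\infty$ and $Ry_n\sim2\kappa n$. Since $\P(N[0,R]=0)\ge e^{-|F|R}=e^{-o(n)}$, (b) gives $M_n^-=0$ w.h.p.

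Between two spikes of a neuron, one of its neighbors must spike. If $F$ has no adjacent sites, this neighbor is outside $F$. It is adjacent to at most two sites of $F$, and to only one if $\chi=2$. In all cases, $k$ spikes of $F$ require at least $\chi(k-|F|)$ spike marks in $F+\{-1,0,1\}$.

Conversely, $k$ spikes can be produced, starting and ending with site $0$ active, by $\chi k+O(1)$ spike marks in a prescribed order, with no other marks in a fixed interval. Repeat the pattern $(i,i+1)$ if $i,i+1\in F$, the pattern $(i+1,i,i+2)$ if $\chi=3/2$ and $i,i+2\in F$, and the pattern $(i+1,i)$ with $i\in F$ otherwise.

By Poisson estimates, when $k/R\to\infty$ both $\P(N[0,R+1]\ge k)$ and $Q_n(k,R)$ are therefore equal to $\exp(-(1+o(1))\chi k\log(k/R))$. Apply (a) and (c) with $k=(1\pm\epsilon)Ry_n/(\chi\log y_n)$.

\emph{Proof of \eqref{eq:main}.} We first claim that
\begin{equation}\label{eq:asym}
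x^\pm(y)-\nu\sim\pm\sigma\sqrt{2y}\quad(y\to0),\qquad x^+(y)\sim\frac{y}{\chi\log y}\quad(y\to\infty).
\end{equation}
Let $z_j\to0$, and take $R_n=2\kappa n/z_{j(n)}$, where $j(n)\to\infty$ takes every value. If $j(n)$ grows slowly enough, then $y_n\sim z_{j(n)}$, and by (ii) $|M_n^\pm-x^\pm(z_{j(n)})|\le z_{j(n)}$ w.h.p. Comparison with (i) proves the first equivalence. The second follows in the same way from (ii) and (iii), with $z_j\to\infty$ and error at most $1$.

Moreover the functions $x^\pm$ are continuous, and $x^-(y)=0$ for $y\ge|F|$. So (i), (ii), (iii) and \eqref{eq:asym} give \eqref{eq:main} along every subsequence on which $R_n/n$ converges in $[0,\infty]$. Every subsequence has a further subsequence of this kind, which ends the proof.
\end{proof}

\end{document}
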